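\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}
\newtheorem{Example}[equation]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fix}{\mathrm{fix}}
\newcommand{\mov}{\mathrm{mov}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\tPhi}{\tilde\Phi}

\begin{document}

\title{Linearization of proper moment maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Karshon proved that a manifold with a torus action is cobordant to the normal bundle of its fixed point set if a generic component of its moment map is proper and bounded from below. We treat arbitrary proper moment maps. A stable complex manifold is then cobordant to this normal bundle together with differences of two polarizations of vector bundles. For oriented manifolds the same holds after multiplication by a power of two that depends only on the dimension, and it fails without such a factor.
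\end{abstract}
\maketitle

\section{Introduction}

The starting point of this work is Karshon's linearization theorem \cite{K}. It concerns an oriented manifold $M$ with an action of a torus $T$, an abstract moment map $\Phi$, and an equivariant cohomology class. If $\Phi$ is \emph{polarized} by a vector $\eta$, meaning that $\langle\Phi,\eta\rangle$ is proper and bounded from below, then $M$ is cobordant to the normal bundle of the zero set of $\eta$. The Hamiltonian and stable complex versions in \cite{GGK:book} keep this assumption. The cobordism theory, however, is defined for all proper moment maps. Many of these, beginning with that of the cotangent bundle of $T$, have no polarization.

Here we linearize all of them. We replace $\eta$ by finitely many vectors $\eta_i$, and we only ask that the \emph{maximum} of the functions $\langle\Phi,\eta_i\rangle$ be proper and bounded from below. For one vector this is Karshon's assumption. For $\dim T+1$ vectors that surround the origin it just says that $\Phi$ is proper. We prove in section \ref{sec:main} that $2^N$ copies of $M$ are cobordant to a disjoint union of vector bundles over compact manifolds, each with a quadratic moment map polarized by one of the $\eta_i$. For generic $\eta_i$ the torus acts trivially on the bases. The exponent $N$ depends only on $\dim M$. It can be taken to be zero if $M$ is stable complex, for instance symplectic, but not in general.

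Two earlier results come closest. Harada and Karshon \cite{HK}, building on work of Witten, Paradan, Woodward and Braverman, let the polarizing vector vary over $M$. They allow non-abelian groups, which we do not, and they localize to neighborhoods of sets such as the critical set of $\|\Phi\|^2$. Their pieces need not be linear; for the cotangent bundle of $T$ this procedure returns the cotangent bundle. Ginzburg, Guillemin and Karshon \cite{GGK}, in order to compare compact and non-compact cobordisms, combine Lerman's cutting \cite{L} with a surgery that removes the resulting orbifold singularities. We use their method in sections \ref{sec:circle} and \ref{sec:cut}, and the stable complex case of our theorem is a short step from it.

That surgery needs complex structures on normal bundles, so most of our work concerns the oriented case. In sections \ref{sec:fields} and \ref{sec:complex} we show that $2^N$ copies of any oriented $T$-manifold $M$ are cobordant to a stable complex one, by a cobordism that maps properly to $M$. For compact manifolds with circle actions, oriented bordism away from the prime two was studied by Ossa \cite{O} and Wiemeler \cite{Wi}. We need tori of all dimensions, and we need an exponent that does not depend on the stabilizers, because a non-compact manifold can have infinitely many of them.

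In section \ref{sec:compact} we deduce an oriented version of the main theorem of \cite{GGK}. In section \ref{sec:formulas} we obtain formulas of Jeffrey-Kirwan and Guillemin-Lerman-Sternberg type for all proper moment maps.

\section{Moment maps}
\label{sec:moment}

Let $T$ be a torus of dimension $r\geq1$, and fix an inner product on its Lie algebra $\ft$. Manifolds are second countable and may have infinitely many components. The stabilizer of a point $x$ is denoted $L_x$, and its Lie algebra $\fl_x$.

\begin{Definition}
A \emph{moment map} on a $T$-space $M$ is a continuous invariant map $\Phi:M\to\ft^*$ such that, for each closed subgroup $H$, the composition of $\Phi$ with $\ft^*\to\fh^*$ is locally constant on $M^H$.
\end{Definition}

This is the definition of \cite{K} without the requirement of smoothness. It lets us pull back moment maps by continuous equivariant maps.

Suppose that $M$ is a manifold and that $y$ lies in a tubular neighborhood of the orbit of $x$. The radial path from $y$ to this orbit is fixed by $L_y$, so
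\begin{equation}\label{tube}
\Phi(y)-\Phi(x)\ \text{ annihilates }\ \fl_y .
\end{equation}

\begin{Lemma}\label{smooth}
Let $\Phi$ be a moment map on a manifold $W$, smooth on the (possibly empty) boundary. There is a smooth moment map $\Phi'$, equal to $\Phi$ on $\partial W$, such that for all $y$ the difference $\Phi'(y)-\Phi(y)$ annihilates $\fl_y$ and has norm at most $1$.
\end{Lemma}

\begin{proof}
On a small tube around an interior orbit $T\cdot x$, disjoint from $\partial W$, take the constant $\Phi(x)$. Near a boundary orbit, compose $\Phi$ with the projection of an invariant collar. These maps differ from $\Phi$ in the required way, by \eqref{tube} and by the same argument for the collar. Patch them by an invariant partition of unity. On $W^H$ the result has the same $\fh^*$-component as $\Phi$, so it is a moment map.
\end{proof}

\section{Cobordism}
\label{sec:cobordism}

\begin{Definition}
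A \emph{triple} $(M,\Phi,c)$ consists of an oriented $T$-manifold, a proper moment map, and a class $c\in H_T^*(M;\R)$. Two triples $M$ and $M'$ are \emph{cobordant}, written $M\sim M'$, if $M\sqcup-M'$ is the boundary of a triple $(W,\tPhi,\tilde c)$.
\end{Definition}

We write $qM$ for the disjoint union of $q$ copies of $M$. Cobordisms can be glued, the classes being extended by the Mayer-Vietoris sequence. By Lemma \ref{smooth}, on triples with smooth moment maps our relation is the one of \cite{K}, and every triple is cobordant to such a triple by a linear homotopy.

A \emph{stable complex structure} is an invariant complex structure on $TM\oplus\R^s$, where $T$ acts trivially on $\R^s$, up to homotopy and the addition of copies of $\C$.\footnote{It is harmless to let $s$ be only locally bounded. The inclusion of $O(2j)/U(j)$ into $O(2j+2)/U(j+1)$ is $(2j-1)$-connected, so equivariant obstruction theory reduces $s$ to a number that depends only on $\dim M$.} It determines an orientation, and one passes to $-M$ by adding the conjugate of $\C$.

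Most of our cobordisms will have the following form. Let $P\subset M$ be a properly embedded invariant submanifold, with a closed invariant tubular neighborhood $\pi:U\to P$. Let $C$ be a $T$-manifold with corners, of dimension $\dim M+1$, that contains $U$ in its boundary. Attach $C$ to $M\times[0,1]$ along $U\times\{1\}$, round the corners, and call the result $W$.

\begin{Lemma}\label{attach}
Let $f:M\to Y$ and $g:C\to Y$ be proper equivariant maps to a locally compact $T$-space, with $g=f\circ\pi$ on $U$. There is a proper equivariant map $W\to Y$ equal to $f$ on $M\times\{0\}$ and to $g$ on $C$.
\end{Lemma}

\begin{proof}
Radial shrinking inside a slightly larger tube gives a proper equivariant homotopy $h_t:M\to M$ with $h_0=\mathrm{id}$ and $h_1|_U=\pi$. On $M\times\{t\}$ take $f\circ h_t$.
\end{proof}

\section{Linear triples}
\label{sec:linear}

Let $\eta\in\ft$, and let $H$ be the closure of $\exp(\R\eta)$. Consider a $T$-vector bundle $\pi:E\to B$ over a compact connected manifold, with oriented total space, such that $E^H$ is the zero section. Decompose $E=\bigoplus E_\alpha$ according to the real weights $\pm\alpha$ of $H$. Choose the signs so that $\langle\alpha,\eta\rangle>0$, and use the inner product to regard $\alpha$ as an element of $\ft^*$. Given a smooth moment map $\Phi_B$ and a class $c_B$ on $B$, equip $E$ with the class $\pi^*c_B$ and the moment map
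\begin{equation}\label{quadratic}
\Phi(v)=\Phi_B(\pi(v))+\sum_\alpha\|v_\alpha\|^2\alpha .
\end{equation}

\begin{Definition}
A triple is \emph{$\eta$-polarized} if $\langle\Phi,\eta\rangle$ is proper and bounded from below. It is \emph{$\eta$-linear} if it is also a disjoint union of bundles as above.
\end{Definition}

We call $\eta$ \emph{generic} if $H=T$. Then $T$ acts trivially on $B$, and $\Phi_B$ is a constant, which we call the \emph{vertex} of $E$.

We will use Karshon's theorem in the following form.

\begin{Proposition}[{\cite[Theorem 1]{K}}]\label{karshon}
An $\eta$-polarized triple $(M,\Phi,c)$ with smooth $\Phi$ is cobordant to an $\eta$-linear triple, namely to the union of the normal bundles $NF$ of the components $F$ of $M^H$, with $\Phi_F=\Phi|_F$ and $c_F=c|_F$.
\end{Proposition}

The cobordism is obtained from $M\times(0,1]$ by removing half-tubes around the sets $F\times\{0\}$ and adding collars. It is therefore stable complex if $M$ is; see also \cite[Chapter 4]{GGK:book}.

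\section{Vertical vector fields}
\label{sec:fields}

An invariant section of an equivariant bundle cannot always be made transverse to zero. For vertical vector fields and torus actions it can. The idea, which is to prescribe the derivative in the directions normal to the fixed point sets, goes back to Wasserman \cite{Wa}.

A fiber $V_x$ of a $T$-vector bundle is the sum of the subspace $V_x^\fix$ fixed by $L_x$ and its invariant complement $V_x^\mov$. Equivariant bundle maps respect this splitting.

Let $p:J\to M$ be an equivariant fiber bundle, and let $\tau=\ker dp$. Fix an invariant metric on $J$ and an invariant connection $\nabla$ on $\tau$.

\begin{Definition}
An invariant section $w$ of $\tau$ is \emph{admissible} if
\begin{enumerate}
\item $\langle\nabla_vw,v\rangle>0$ for every $x\in J$ and every nonzero $v\in\tau_x^\mov$;
\item for every closed subgroup $L$, the restriction of $w$ to the manifold $J_{(L)}=\{x: L_x=L\}$ is transverse to zero as a section of $\tau^L$.
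\end{enumerate}
\end{Definition}

\begin{Lemma}\label{admissible}
Admissible sections exist. Also, for some $s$ there is an equivariant bundle map $\sigma:J\times\R^s\to\tau$ whose image at each $x$ is $\tau_x^\fix$.
\end{Lemma}

\begin{proof}
The union of the spaces $\tau_x^\mov$ is closed in $\tau$. Indeed, suppose that $v_i\in\tau_{x_i}^\mov$ converge to $v\in\tau_x$. Only finitely many stabilizers occur near $x$, so we may assume that all $x_i$ have the same stabilizer $L\subset L_x$. Then $v$ is orthogonal to $\tau_x^L$, which contains $\tau_x^\fix$. It follows that the inequality in (1) is an open condition on $x$, and that (1) is an open condition on $w$ in the strong $C^1$ topology.

Fix $x$, and identify a neighborhood of its orbit with $T\times_{L_x}V$. Since $T$ is abelian, $L_x$ acts trivially on the tangent space to the orbit, so $\tau_x^\mov\subset V$. Let $w_x$ be the orthogonal projection to $\tau$ of the Euler vector field of $V$. Then $\nabla_vw_x=v$ for $v\in\tau_x^\mov$, so $w_x$ satisfies (1) near the orbit. Patch these sections by an invariant partition of unity. The differential of an invariant function vanishes on every $\tau_y^\mov$, so the result satisfies (1) everywhere.

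To obtain (2), note that compactly supported invariant sections span $\tau_x^\fix$ at every $x$. By Sard's theorem, transversality along a given compact subset of some $J_{(L)}$ is an open and dense condition on invariant sections in the strong $C^\infty$ topology. Countably many such subsets cover $J$. By Baire's theorem, a small perturbation achieves (2), and it preserves (1).

The same argument applies to $s$-tuples of sections. For $s=\dim J+\operatorname{rank}\tau$, the non-surjective linear maps $\R^s\to\tau_x^L$ form a finite union of submanifolds of codimension greater than $\dim J$. A generic $s$-tuple avoids them and gives $\sigma$.
\end{proof}

\begin{Lemma}\label{zeros}
An admissible section $w$ is transverse to zero. On its zero set $M'$ there is an equivariant isomorphism
\begin{equation}\label{stable}
TM'\oplus\R^s\cong p^*TM\oplus\R^s .
\end{equation}
\end{Lemma}

\begin{proof}
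At a zero $x$, the image of $\nabla w$ contains $\tau_x^\mov$ by (1) and $\tau_x^\fix$ by (2). This proves transversality.

Let $\Pi:TJ\to\tau$ be an equivariant projection, so that $\ker\Pi\cong p^*TM$. Along $M'$ consider the maps
$$
TJ\oplus\R^s\to\tau,\qquad (v,z)\mapsto(1-t)\nabla_vw+t\,\Pi v+\sigma(z),\qquad 0\le t\le1 .
$$
Each is positive definite on $\tau_x^\mov$ and sends $\R^s$ onto $\tau_x^\fix$, so each is onto. Their kernels form a $T$-vector bundle over $M'\times[0,1]$. At $t=0$ the kernel projects onto $\R^s$ with kernel $TM'$. At $t=1$ it projects onto $\R^s$ with kernel $\ker\Pi$. This gives \eqref{stable}.
\end{proof}

Up to homotopy and stabilization, \eqref{stable} does not depend on $\Pi$ or $\sigma$. To see this, interpolate linearly between two projections, and between $\sigma\oplus0$ and $0\oplus\sigma'$.

We next recall what this construction gives when there is no group action. Let $B$ be a connected manifold, not necessarily compact or orientable. A \emph{normal map} is a proper map $f:B'\to B$ with an isomorphism $TB'\oplus\R^s\cong f^*TB\oplus\R^s$. By the Pontryagin-Thom construction, the proper cobordism classes of normal maps form the stable cohomotopy ring $\pi^0(B)$. The sum is disjoint union, the product is transverse fiber product, and the unit is the identity map. The \emph{degree} of a class is its restriction to a point.

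Let $G\to B$ be a fiber bundle whose fiber $F$ is a finite union of closed manifolds. The zero set of a vertical vector field that is transverse to zero, together with \eqref{stable}, is a normal map. Its class $u(G)$ is the one given by the transfer of Becker and Gottlieb \cite{BG}.

\begin{Lemma}\label{transfer}
The class $u(G)$ does not depend on the vector field. Moreover, $u(G\times_BG')=u(G)\,u(G')$, and $(\chi(F)-u(G))^{\dim B+1}=0$.
\end{Lemma}

\begin{proof}
A generic homotopy of vector fields gives a cobordism of zero sets. For the product, use a pair of vector fields whose zero sets are transverse over $B$. By the Poincar\'e-Hopf theorem, $u(G)$ has degree $\chi(F)$. So $\chi(F)-u(G)$ vanishes on the zero-skeleton of $B$, and its $j$th power vanishes on the $(j-1)$-skeleton.
\end{proof}

\section{Orientations and stable complex structures}
\label{sec:complex}

By a cobordism \emph{over $M$} we mean an oriented equivariant cobordism with a proper equivariant continuous map to $M$. On copies of $M$ in the boundary, this map is to be the identity. If $M$ is a triple, then pulling back $\Phi$ and $c$ gives a cobordism of triples.

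\begin{Proposition}\label{complex}
Let $M$ be an oriented $T$-manifold of dimension $n$, and let $N=(n+2)^4$. Then $2^NM$ is cobordant over $M$ to a stable complex $T$-manifold.
\end{Proposition}

We remove strata in the manner of Conner and Floyd \cite{CF}, but we group them so that the number of steps is bounded in terms of $n$. Let $A$ be $TM\oplus\R$ or $TM\oplus\R^2$, whichever has even rank. Call this rank $2m$, and fix an invariant metric. Define the \emph{depth} of $x\in M$ by
$$
\delta(x)=\dim\,(\Lambda^2A_x)^{L_x}.
$$
The space $\Lambda^2A_x$ contains $T_xM$, and it contains every orthogonal complex structure on $A_x$. So if a subgroup $L'\subset L_x$ fixes a tangent vector, or an orthogonal complex structure, that $L_x$ does not fix, then
\begin{equation}\label{deeper}
\dim\,(\Lambda^2A_x)^{L'}>\delta(x).
\end{equation}

For $y$ near $x$ we have $L_y\subset L_x$, and $T_yM\cong T_xM$ as representations of $L_y$. By the slice theorem and \eqref{deeper}, $\delta(y)\geq\delta(x)$, with equality exactly when $L_y=L_x$. Hence, if $\delta\ge d$ everywhere, the set $\{\delta=d\}$ is closed and coincides with $M^{L_x}$ near each of its points $x$. It is thus a locally finite disjoint union of connected invariant submanifolds, each with constant stabilizer.

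\begin{Lemma}\label{step}
Suppose that $\delta\geq d$ on $M$. Then $2^{m(n+1)}M$ is cobordant over $M$ to the disjoint union of a stable complex manifold and an oriented manifold on which $\delta>d$.
\end{Lemma}

\begin{proof}
Let $J\to M$ be the bundle of orthogonal complex structures on $A$, of both orientations. Let $J_l$ be its $l$-fold fiber product. For $l\geq1$ let $M_l\subset J_l$ be the zero set of an admissible section, and let $M_0=M$. The map $M_l\to M$ is proper. We orient $M_l$ by \eqref{stable}.

For $l\geq1$ the pullback of $A$ to $J_l$ has a tautological complex structure, coming from the first factor. By \eqref{stable}, $M_l$ is stable complex. We reverse this structure on the components where it gives the wrong orientation. Put
$$
X=\bigsqcup_{l=0}^{n+1}(-1)^l\binom{n+1}{l}\,2^{m(n+1-l)}\,M_l .
$$
It is enough to show that $X$ is cobordant over $M$ to a manifold on which $\delta>d$.

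\emph{The points of depth $d$ in $X$.} Let $x'=(x,j_1,\dots,j_l)\in M_l$. By \eqref{stable}, $T_{x'}M_l\cong T_xM$ as representations of $L_{x'}\subset L_x$. By \eqref{deeper}, $\delta(x')\geq\delta(x)$, with equality exactly when $L_x$ fixes all the $j_i$. In particular $\delta\geq d$ on $X$.

Let $P$ be a component of $\{\delta=d\}\subset M$, with stabilizer $L$ and normal bundle $\nu$. The total space of $\nu$ is oriented, and $B=P/T$ is a manifold. Let $G\to B$ be the quotient of $J^L|_P$ by the free action of $T/L$. Its fiber $F$ is the space of $L$-invariant orthogonal complex structures on $A_x$.

The set $P_l$ of points of depth $d$ in $M_l$ that lie over $P$ is the zero set of our section in $J_l^L|_P$. By admissibility, $P_l/T$ is the zero set of a transverse vertical vector field on the $l$-fold fiber product of $G$. Along $P_l$, the moving part of \eqref{stable} identifies the normal bundle of $P_l$ with the pullback of $\nu$. The fixed part is, up to homotopy, the pullback of the isomorphism \eqref{stable} for $P_l/T\to B$, plus the identity on the orbit directions. (Choose $\Pi$ to vanish on these directions along $J_l^L|_P$.)

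Therefore the set of points of depth $d$ in $X$ over $P$, with its normal bundle and the orientation of the total space of this bundle, is the pullback of $(P,\nu)$ by a normal map to $B$. By Lemma \ref{transfer}, the class of this normal map is
\begin{equation}\label{class}
(2^m-u(G))^{n+1}.
\end{equation}

\emph{These data bound over $P$.} Suppose first that $F$ is not empty. Choose $j\in F$ and split $A_x$ into $m$ orthogonal $L$-invariant complex lines. The torus $U(1)^m$ that rotates these lines commutes with $L$, so it acts on $F$. Its fixed points are the $2^m$ structures that equal $\pm j$ on each line. So $\chi(F)=2^m$, and \eqref{class} vanishes by Lemma \ref{transfer}. Pull back $(P,\nu)$ to a null-cobordism of the normal map.

Now suppose that $F$ is empty. The data then consist of an even number of copies of $(P,\nu)$. Since $L$ is abelian and $F$ is empty, some character $L\to\{\pm1\}$ has odd multiplicity in $A_x$. Since $\dim A_x$ is even, at least two characters do, so a nontrivial one does. Multiplication by $-1$ on the corresponding summand of $\nu$ is an equivariant automorphism that reverses the orientation. Hence the copies bound in pairs, via $\nu\times[0,1]$.

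In both cases we have a $T$-manifold with boundary $R$, with constant stabilizer $L$, and a proper equivariant map $R\to P$. The pullback $\nu_R$ of $\nu$ has an oriented total space, and its boundary is the normal bundle of the set of points of depth $d$ in $X$ over $P$.

\emph{Surgery.} For all $P$ at once, attach the disc bundles of the $\nu_R$ to $X\times[0,1]$ along a tubular neighborhood of $\{\delta=d\}\times\{1\}$. The sets $P$ form a locally finite family, so by Lemma \ref{attach} this is a cobordism over $M$. Its other end consists of the complement of the tubular neighborhood, where $\delta>d$, and of the sphere bundles of the $\nu_R$.

Consider a point of such a sphere bundle, given by a unit vector $v\in\nu_x$. Its stabilizer $L'\subset L$ fixes $v$, whereas $L$ does not. Its tangent space is isomorphic to $T_xM$ as a representation of $L'$. By \eqref{deeper}, its depth exceeds $d$.
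\end{proof}

\begin{proof}[Proof of Proposition \ref{complex}]
Apply Lemma \ref{step} to $M$ with $d=0$, then to the oriented remainder with $d=1$, and so on, composing the maps to $M$. Since $\delta\le m(2m-1)$, the remainder is empty after at most $2m^2$ steps. The total exponent is at most $2m^3(n+1)\le(n+2)^4$.
\end{proof}

\section{Circle actions without fixed points}
\label{sec:circle}

A stable complex manifold on which a circle acts without fixed points is a boundary. This is proved in \cite[\S\S3, 5]{GGK} by a surgery that is traced there to Gusein-Zade; see also \cite{O,KY}. We need the bounding manifold to map properly to the orbit space, so we go through the construction.

\begin{Lemma}\label{fill}
Let $Z$ be a stable complex $T$-manifold on which a circle $S\subset T$ acts with finite stabilizers. There is a stable complex $T$-manifold $X$ with $\partial X=Z$ such that the quotient map extends to a proper equivariant map $X\to Z/S$.
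\end{Lemma}

\begin{proof}
Let $e(x)$ be the dimension at $x$ of the fixed point set of $S\cap L_x$, and let $d$ be the minimum of $e$. By the slice theorem, $\{e=d\}$ is a locally finite disjoint union of properly embedded connected invariant submanifolds $P$. On each of them the $S$-stabilizer is a constant group $\Z_q$. Let $B=P/S$.

The manifold $P$ is the unit circle bundle of a $T$-line bundle $\lambda\to B$ on which $S$ acts with weight $q$. The normal bundle of $P$ is complex. It splits as $\bigoplus_{0<j<q}\nu_j$, where $z\in\Z_q$ acts on $\nu_j$ by $z^j$. Each $\nu_j$ is the pullback of a complex $T$-bundle $V_j\to B$ on which $S$ acts with weight $j$. To construct $V_j$, extend $z^j$ to a character of $T$, twist $\nu_j$ by its inverse, divide by $S$, and twist back.

Let $D$ be the unit disc bundle of $\lambda\oplus\bigoplus V_j$, and let $Q=\partial D$. Then $Q$ contains $P$, with the same normal bundle as in $Z$.

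The complex structure on $TP\oplus\R^s$ descends to $TB\oplus\R^{1+s}$, where the first trivial summand comes from the generator of $S$. This makes $D$ stable complex. Along $P$ the pullback of $\lambda$ is trivial, spanned by the outward normal of $Q$ and by the generator of $S$. So along $P$ the structures of $Q$ and $Z$ differ by a trivial complex line and a permutation of trivial real summands. Reversing the structure of $D$ if necessary, we can attach $D$ to $Z\times[0,1]$ along a tubular neighborhood $U$ of $P$ and get a stable complex cobordism.

On $Q\smallsetminus P$ the $S$-stabilizers have order less than $q$. The fixed point sets of these stabilizers are sphere bundles of complex subbundles. So $e\geq d$ on $Q$, with equality only on finitely many disjoint circle bundles over $B$. One of them is $P$, and the others have smaller $q$. Repeat the construction at each of the others. Their quotients are again $B$, and we choose all tubular neighborhoods fiberwise over $B$ and disjoint. Since $q$ decreases, the process stops.

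What we have attached along $U$ is then a bundle over $B$ with compact fibers. Do this for all $P$ at once. By Lemma \ref{attach} the resulting cobordism maps properly to $Z/S$. On its other end, $Z'$, the circle has finite stabilizers and $e>d$. The map $Z'\to Z/S$ factors through a proper map $Z'/S\to Z/S$, so we can continue with $Z'$. Since $e\le\dim Z$, after finitely many steps the other end is empty.
\end{proof}

\section{Cutting}
\label{sec:cut}

Let $(M,\Phi,c)$ be a triple with smooth $\Phi$, and let $\xi\in\ft$ generate a circle $S$. Let $Z$ be a regular level set of $h=\langle\Phi,\xi\rangle$. The circle has no fixed points on $Z$. Indeed, at a fixed point $dh$ vanishes along $M^S$ because $\Phi$ is a moment map, and it vanishes in the normal directions by invariance.

\begin{Lemma}\label{descend}
The restrictions of $\Phi$ and $c$ to $Z$ are pullbacks of a proper moment map and of a $T$-equivariant class on $Z/S$.
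\end{Lemma}

\begin{proof}
The map $\Phi$ descends to a proper map on $Z/S$. Let $y\in Z$ be close to $x\in Z$, and suppose that $H$ fixes the image of $y$ in $Z/S$. Then $\fh\subset\fl_y+\R\xi$. The difference $\Phi(y)-\Phi(x)$ annihilates $\fl_y$ by \eqref{tube}, and it annihilates $\xi$. So the descended map is a moment map.

Since $S$ has finite stabilizers, the pullback $H^*_{T/S}(Z/S;\R)\to H_T^*(Z;\R)$ is an isomorphism. It factors through $H_T^*(Z/S;\R)$.
\end{proof}

The following substitute for Lerman's cutting produces only manifolds.

\begin{Lemma}\label{cut}
Suppose that $M$ is stable complex. For each integer $j$ choose a regular value $b_j\in(j,j+1)$ of $h$. Then $M$ is cobordant to a disjoint union of triples $M_j$ on which $b_j\le\langle\Phi,\xi\rangle\le b_{j+1}$. The cobordism is stable complex, and its moment map takes values in $\Phi(M)$.
\end{Lemma}

\begin{proof}
Let $X_j$ be the manifold that Lemma \ref{fill} provides for $Z_j=h^{-1}(b_j)$. Let $Y$ be the space obtained by gluing each $X_j$ to $M$ along $Z_j$. Pull back the data of Lemma \ref{descend} by the maps $X_j\to Z_j/S$. This extends $\Phi$ to a proper moment map on $Y$ with the same image. By the Mayer-Vietoris sequence, it also extends $c$ to $Y$.

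Attach $X_j\times[-1,1]$ to $M\times[0,1]$ along a tubular neighborhood $Z_j\times[-1,1]$ of $Z_j$, for all $j$. By Lemma \ref{attach} the resulting manifold maps properly to $Y$, so it is a cobordism of triples. Its other end is a disjoint union of manifolds $M_j$, where $M_j$ maps into $X_j\cup h^{-1}[b_j,b_{j+1}]\cup X_{j+1}$.
\end{proof}

\begin{Proposition}\label{pieces}
A stable complex triple $M$ is cobordant, by a stable complex cobordism, to a triple $(M',\Phi',c')$ with smooth $\Phi'$ such that
\begin{enumerate}
\item the components of $M'$ are compact, and their images have uniformly bounded diameters;
\item $\Phi'(M')$ lies within a bounded distance of $\Phi(M)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $\xi_1,\dots,\xi_r$ be a basis of the integral lattice in $\ft$. For $i=1,\dots,r$ in turn, apply Lemma \ref{cut} with $\xi_i$ to each component of the current manifold. The images of the components form a locally finite family, so the union of these cobordisms has a proper moment map. Apply Lemma \ref{smooth} before each step and at the end; each application moves the moment map by at most $1$.

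On each final component, every $\langle\Phi',\xi_i\rangle$ varies by a bounded amount. Since $\Phi'$ is proper, the components are compact.
\end{proof}

\section{Linearization}
\label{sec:main}

Here is the main result.

\begin{Theorem}\label{main}
Let $M$ be an oriented $n$-dimensional $T$-manifold with a smooth proper moment map $\Phi$ and an equivariant cohomology class $c$. Let $\eta_1,\dots,\eta_k\in\ft$ be vectors such that
$$
\max_i\,\langle\Phi,\eta_i\rangle:M\to\R
$$
is proper and bounded from below. This holds for every proper $\Phi$ if the origin is an interior point of the convex hull of the $\eta_i$. Then, with $N=(n+2)^4$,
$$
2^N(M,\Phi,c)\ \sim\ \mathcal E_1\sqcup\dots\sqcup\mathcal E_k ,
$$
where $\mathcal E_i$ is an $\eta_i$-linear triple. If $M$ is stable complex, this holds with $N=0$ and with a stable complex cobordism.
\end{Theorem}

For generic vectors we can separate the contribution of the fixed points of $M$. For $a\in\ft^*$ put
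$$
\mu(a)=\max_i\,\langle a,\eta_i\rangle ,
$$
and choose an index $i(a)$ at which the maximum is attained. Let $E$ be a $T$-vector bundle over a compact connected manifold whose fixed point set is the zero section. Given an orientation, a vertex, and a class on the base, we write $E^i$ for the triple that \eqref{quadratic} defines with the vector $\eta_i$.

\begin{Theorem}\label{generic}
In Theorem \ref{main}, suppose that the $\eta_i$ are generic. There are bundles $E_j$ as above, with vertices $a_j$, and indices $i_j$, such that
$$
2^NM\ \sim\ 2^N\bigsqcup_F\,(NF)^{i(\Phi(F))}\ \sqcup\ \bigsqcup_j\Bigl(E_j^{\,i_j}\sqcup-E_j^{\,i(a_j)}\Bigr).
$$
Here $F$ runs over the components of $M^T$, and $NF$ has the vertex $\Phi(F)$ and the class $c|_F$. If $M$ is stable complex, this holds with $N=0$.
\end{Theorem}

For $k=1$ every pair in the last union cancels. What remains is Karshon's theorem, in which no factor is needed.

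\begin{proof}[Proof of a special case]
Let $T$ be a circle, let $\eta_1=1$ and $\eta_2=-1$, and suppose that $Z=\Phi^{-1}(0)$ is a regular level set on which the action is free. Then $Z$ bounds the disc bundle of a line bundle $E\to Z/T$. Cutting along $Z$ alone, as in Lemma \ref{cut}, gives two manifolds, with $\Phi\ge0$ on one and $\Phi\le0$ on the other. They are polarized by $\eta_1$ and $\eta_2$. Each has the additional fixed point set $Z/T$, with normal bundle $E$, and the two orientations of $E$ are opposite. Proposition \ref{karshon} now gives the normal bundles $NF$ and the pair $E^1\sqcup-E^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The assumption says that the sets $\{\mu\circ\Phi\le t\}$ are compact. If the origin is interior to the convex hull of the $\eta_i$, then $\mu(a)\geq\epsilon\|a\|$ for some $\epsilon>0$, and the assumption follows from the properness of $\Phi$.

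By Proposition \ref{complex}, $2^NM$ is cobordant to a stable complex triple whose moment map is the pullback of $\Phi$ by a proper map. This triple satisfies the same assumption. So it is enough to treat a stable complex $M$.

Take $M'$ as in Proposition \ref{pieces}. The function $\mu$ is Lipschitz. So if $\mu(\Phi'(y))\le t$, then $\Phi'(y)$ lies within a bounded distance of the compact set $\Phi(\{\mu\circ\Phi\le t+C\})$, for a constant $C$. Since $\Phi'$ is proper, the sets $\{\mu\circ\Phi'\le t\}$ are compact.

For each component of $M'$, pick a point $a$ in its image and assign to the component the index $i(a)$. Let $M'_i$ be the union of the components of index $i$. The images of the components have bounded diameters, so there is a constant $C'$ such that
$$
\langle\Phi',\eta_i\rangle\ \geq\ \mu\circ\Phi'-C'\qquad\text{on }M_i' .
$$
Hence $M_i'$ is $\eta_i$-polarized. By Proposition \ref{karshon} it is cobordant to an $\eta_i$-linear triple $\mathcal E_i$.
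\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
Theorem \ref{main} gives a cobordism $(W,\tPhi,\tilde c)$ between $2^NM$ and a union $\bigsqcup_jE_j^{\,i_j}$. Consider the components of $W^T$ that meet $\partial W$. On each of them $\tPhi$ is a constant, $a$, so each is compact. Equip its normal bundle with the pullback of $\tilde c$ and with the moment map \eqref{quadratic} for the vertex $a$ and the vector $\eta_{i(a)}$. This moment map is proper, and $\mu\geq\mu(a)$ on its image.

For any $t$, only finitely many of these components have $\mu(a)\le t$. This is because $\{\mu\circ\tPhi\le t\}\cap\partial W$ is compact. So the union of the normal bundles has a proper moment map, and it gives a cobordism
$$
\bigsqcup_jE_j^{\,i(a_j)}\ \sim\ 2^N\bigsqcup_F\,(NF)^{i(\Phi(F))}.
$$
Subtract this relation from $2^NM\sim\bigsqcup_jE_j^{\,i_j}$.
\end{proof}

The next two examples show that the additional bundles, the condition on the convex hull, and the factor are all needed.

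\begin{Example}
Let $M=T\times\ft^*$, with $\Phi$ the projection and $c=1$. Every reduced space is a point. Integrals over reduced spaces are cobordism invariants \cite[\S8]{K}, so no nonzero multiple of $M$ is cobordant to the empty set, although $M$ has no fixed points.

Suppose that the origin is not interior to the convex hull of the $\eta_i$. Then some $a\neq0$ satisfies $\langle a,\eta_i\rangle\le0$ for all $i$. The image of an $\eta_i$-polarized triple misses $ta$ for large $t$, so the conclusion of Theorem \ref{main} fails for $M$. Thus the conclusion holds for all triples exactly when the origin is interior to the convex hull. In particular, $r+1$ is the least number of vectors that serves for all triples.
\end{Example}

\begin{Example}\label{wu}
The Wu manifold $Z=SU(3)/SO(3)$ is an oriented $5$-manifold whose Stiefel-Whitney number $w_2w_3$ is well known to be nonzero. Let the circle act on it through $\operatorname{diag}(z,z,z^{-2})$. There are no fixed points, because a circle in $SO(3)$ fixes a nonzero vector of $\C^3$ and this circle does not. So the projection $Z\times\R\to\R$ is a proper moment map.

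The ordinary cobordism class of a regular level set does not depend on the level, and it is a cobordism invariant of the triple. It vanishes for a polarized triple, which has an empty level set. Hence no odd multiple of $Z\times\R$ is cobordant to a union $\mathcal E_1\sqcup\dots\sqcup\mathcal E_k$.
\end{Example}

\begin{Remark}
The value $N=(n+2)^4$ is crude. We do not know whether $N=1$ always suffices.
\end{Remark}

\section{Application: compact cobordisms}
\label{sec:compact}

Compact stable complex manifolds that are cobordant in our sense are also compactly cobordant \cite[Theorem 1.3]{GGK}. A remark in \S4 of the preprint of \cite{K}, not used there, asserts the same for oriented manifolds. In that generality it fails. The manifold $Z$ of Example \ref{wu} bounds $Z\times[0,\infty)$, on which the projection is a proper moment map, but it bounds no compact manifold. The assertion does hold up to a bounded power of two.

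\begin{Proposition}
Let $M$ and $M'$ be cobordant compact triples of dimension $n$, and let $N=(n+2)^4$. Then $2^{(r+1)N}M$ and $2^{(r+1)N}M'$ are cobordant by a compact cobordism.
\end{Proposition}

\begin{proof}
Let $(W,\tPhi,\tilde c)$ be a cobordism; we may assume that the moment maps are smooth. Choose generators of circles, $\xi_0,\dots,\xi_r$, whose convex hull has the origin in its interior. Let $S$ be the circle generated by $\xi_0$. Let $b$ be a regular value of $\langle\tPhi,\xi_0\rangle$ that exceeds its values on $\partial W$, and let $Z$ be the level set at $b$.

By Proposition \ref{complex}, $2^NZ$ is cobordant over $Z$ to a stable complex manifold. This manifold maps equivariantly to $Z$, so $S$ acts on it with finite stabilizers, and Lemma \ref{fill} applies. Hence $2^NZ$ bounds an oriented $T$-manifold $X$ to which the quotient map $2^NZ\to Z/S$ extends properly and equivariantly.

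Glue $X$ to $2^N$ copies of $\{\langle\tPhi,\xi_0\rangle\le b\}$. Extend the moment map and the class by Lemma \ref{descend}, and apply Lemma \ref{smooth}. This gives a cobordism between $2^NM$ and $2^NM'$ on which $\langle\tPhi,\xi_0\rangle$ is bounded from above, and whose image lies within distance $1$ of the previous image. Repeat with $\xi_1,\dots,\xi_r$. The last moment map is proper and bounded, so the last cobordism is compact.
\end{proof}

By Proposition \ref{karshon} with $\Phi=0$, it follows that if a compact oriented $T$-manifold has no fixed points, then $2^{(r+1)N}$ copies of it bound a compact oriented $T$-manifold. For circle actions, that some power of two suffices is due to Ossa \cite{O}.

\section{Application: localization formulas}
\label{sec:formulas}

Fix generic vectors $\eta_1,\dots,\eta_{r+1}$ whose convex hull has the origin in its interior. For any triple, Theorem \ref{main} gives $2^NM\sim\bigsqcup_jE_j$, where the $E_j$ are vector bundles with quadratic moment maps over compact manifolds with trivial actions. Reduce at a value that is regular for all these moment maps. By \cite[\S8]{K},
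$$
\int_{M_\red}c_\red=2^{-N}\sum_j\int_{(E_j)_\red}(c_j)_\red ,
$$
and only finitely many of the spaces $(E_j)_\red$ are non-empty. This extends Guillemin's form of the abelian Jeffrey-Kirwan formula \cite[\S10]{K} to all proper moment maps.

For the Duistermaat-Heckman measure we need a closed two-form on the cobordism.

\begin{Proposition}
Let $\omega+\Phi$ be a closed equivariant two-form on an even-dimensional oriented $T$-manifold $M$, with $\Phi$ proper. Then there is a cobordism $2^NM\sim\bigsqcup_jE_j$ as above that carries a closed equivariant two-form with proper moment map. This form restricts to $\omega+\Phi$ on each copy of $M$, and to a minimal coupling form with moment map \eqref{quadratic} on each $E_j$. The Duistermaat-Heckman measures satisfy
$$
\operatorname{DH}(M)=2^{-N}\sum_j\operatorname{DH}(E_j),
$$
where the sum is locally finite. If $\omega$ is symplectic, this holds with $N=0$.
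\end{Proposition}

\begin{proof}
Call a class of degree two \emph{compatible} with a moment map $\Phi$ if, for all $x$, its restriction to $H_T^2(T\cdot x)=\fl_x^*$ is $\Phi(x)|_{\fl_x}$. The class $c=[\omega+\Phi]$ is compatible with $\Phi$. We check that the proof of Theorem \ref{main} can be made to preserve this property.

Pullbacks and Lemma \ref{smooth} preserve it. So does the cobordism of Proposition \ref{karshon}, because each of its points is joined to the original manifold by a path with constant stabilizer. In Lemma \ref{descend}, for the level $b$, choose $a\in\ft^*=H_T^2(\mathrm{point})$ with $\langle a,\xi\rangle=b$. Let $\bar c\in H^2_{T/S}(Z/S)$ correspond to $c|_Z-a$, and use the class $a+\bar c$ on $Z/S$. The stabilizer of the image of $z\in Z$ has Lie algebra $\fl_z+\R\xi$, and $a+\bar c$ agrees with $\Phi(z)$ on both summands.

We thus obtain a compatible cobordism $(W,\tPhi,\tilde c)$. On the base of $E_j$ the class is $[\omega_j]+a_j$, where $\omega_j$ is a closed two-form and $a_j$ is the vertex. Unitary connections on the weight bundles give an invariant one-form $\theta$ on $E_j$ with $\theta(\xi_{E_j})=\sum\|v_\alpha\|^2\langle\alpha,\xi\rangle$. The minimal coupling form is $\pi^*\omega_j+a_j+d_T\theta$, where $d_T\theta(\xi)=d\theta+\theta(\xi_{E_j})$.

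Represent $\tilde c$ by a closed equivariant form $\omega_0+\Phi_0$. After adding $d_T$ of an invariant one-form, we may assume that it pulls back to the prescribed forms on $\partial W$. Then $\tPhi-\Phi_0$ vanishes on $\partial W$, and by compatibility it annihilates $\fl_x$ at each $x$. So for each $x$ there is an invariant one-form $\beta_x$ with
$$
\beta_x(\xi_W)=\langle\tPhi-\Phi_0,\xi\rangle\quad\text{at }x,\text{ for all }\xi\in\ft .
$$
We take $\beta_x=0$ if $x\in\partial W$. Patch these forms over small invariant neighborhoods, with those of interior points disjoint from $\partial W$. This gives an invariant one-form $\beta$, zero on $\partial W$, such that the moment map of $\omega_0+\Phi_0+d_T\beta$ is within distance $1$ of $\tPhi$. This moment map is therefore proper.

The formula follows because Duistermaat-Heckman measures are invariant under proper Hamiltonian cobordisms \cite[Chapter 2]{GGK:book}. Finally, a symplectic $T$-manifold has an invariant almost complex structure, so in that case no factor is needed.
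\end{proof}

\end{document}
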